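\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Sylow subgroups and isomorphisms of quadratic quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isomorphism theorem of Dr\'apal and Wanless asserts that quadratic
quasigroups $Q_{a,b}$ and $Q_{c,d}$ over a finite field are isomorphic
exactly when a field automorphism carries $\{c,d\}$ to $\{a,b\}$.
We give a short proof that rests on Sylow's theorems and one elementary
character sum. We also show that the statement needs one correction:
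over the field of order $9$, all the quasigroups $Q_{a,b}$ with $a\ne b$
are isomorphic. A separate short argument recovers the automorphism
group of $Q_{a,b}$.
\end{abstract}

\maketitle

\section{Main results}\label{s:main}

Fix an odd prime $p$ and a finite field $\F$ of characteristic $p$ and
order $q$. Write $\chi$ for the quadratic character of $\F$, with the
convention that $\chi(0)=0$. Given $a,b\in\F$, put
\begin{equation}\label{e:def}
x*y=x+\theta(y-x),\quad\text{where}\quad
\theta(z)=\begin{cases}az&\text{if }\chi(z)\ge0,\\
bz&\text{if }\chi(z)\le0.\end{cases}
\end{equation}
The two clauses agree at $z=0$. The multiplication table of $*$ is a Latin
square, that is, $(\F,*)$ is a \emph{quasigroup}, precisely when
\begin{equation}\label{e:valid}
\chi(a)=\chi(b)\ne0\quad\text{and}\quad\chi(1-a)=\chi(1-b)\ne0;
\end{equation}
see \cite{Eva}. In that case $(\F,*)$ is the \emph{quadratic quasigroup}
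$Q_{a,b}$.

These quasigroups are a source of orthogonal Latin squares \cite{Eva} and
of atomic Latin squares \cite{Wan}. Dr\'apal and Wanless \cite{DW}
classified them up to isomorphism, and Allsop \cite{All} went on to treat
isotopism. Our aim is a short proof of the isomorphism classification, in
the following form.

\begin{thm}\label{t:iso}
Two quadratic quasigroups $Q_{a,b}$ and $Q_{c,d}$ over $\F$ are isomorphic
if and only if
\begin{enumerate}
\item[(i)] $\{a,b\}=\{\alpha(c),\alpha(d)\}$ for some $\alpha\in\aut(\F)$, or
\item[(ii)] $q=9$, $a\ne b$ and $c\ne d$.
\end{enumerate}
\end{thm}

For every $q\ne9$ this is exactly \cite[Theorem~1.1]{DW}. Alternative (ii)
is absent from that statement, but it cannot be left out. If
$\F=\F_3[i]$ with $i^2=-1$, then Lemma~\ref{l:small} exhibits an
isomorphism from $Q_{i,-i}$ to $Q_{1+i,1-i}$, although both automorphisms
of $\F$ preserve $\{i,-i\}$. We have not seen this exception recorded
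elsewhere. (Statements of \cite{All,DW} are quoted from the arXiv versions.)

The proof in \cite{DW} describes the minimal and the $2$-generated
subquasigroups of $Q_{a,b}$, and analyses the additive automorphisms that
send a square to a nonsquare. It draws on Frobenius groups and on theorems
of Blokhuis \cite{Blo} and Carlitz \cite{Car}. Our proof of
Theorem~\ref{t:iso} needs none of this, since it does not try to describe
an isomorphism on the whole of $\F$. Sylow's theorems supply one isomorphism
that is additive on some nonzero subgroup $W$ of $\F$. A count of products
shows that $W$ is closed under multiplication by $a$ and $b$, and that the
isomorphism turns these two multiplications into those by $c$ and $d$.
Condition (i) follows at once. The device of adjusting an isomorphism so
that it matches Sylow subgroups is borrowed from the isomorphism problem
for Cayley graphs and related structures; see Babai \cite{Bab}.

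Since this argument bypasses the automorphism group, we add a separate
short derivation of that group. The statement is \cite[Theorem~1.2]{DW},
in different notation.

\begin{thm}\label{t:aut}
The automorphisms of a quadratic quasigroup $Q=Q_{a,b}$ over $\F$ are as
follows.
\begin{enumerate}
\item[(i)] If $a=b$, they are the maps $x\mapsto\sigma(x)+\mu$ with
$\mu\in\F$ and $\sigma$ an $\F_p(a)$-linear permutation of $\F$.
\item[(ii)] If $a\ne b$ and $q=7$, they form a group isomorphic to
$\operatorname{PSL}_2(7)$.
\item[(iii)] If $a\ne b$ and $q\ne7$, they are the maps
$x\mapsto\lambda\alpha(x)+\mu$ with $\lambda,\mu\in\F$ and
$\alpha\in\aut(\F)$, where either $\chi(\lambda)=1$ and $\alpha$ fixes $a$
and $b$, or $\chi(\lambda)=-1$ and $\alpha$ interchanges $a$ and $b$.
\end{enumerate}
\end{thm}

The count of products is made in Section~\ref{s:count}, and the Sylow
argument in Section~\ref{s:sylow}. Section~\ref{s:small} deals with the few
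remaining quasigroups, of orders $7$ and $9$, and completes the proof of
Theorem~\ref{t:iso}. These three sections use only textbook facts on finite
groups and fields. Theorem~\ref{t:aut} is proved in Section~\ref{s:aut} and
plays no part in the proof of Theorem~\ref{t:iso}.

\section{Translations and frequent products}\label{s:count}

In this section we show how the set $\{aw,bw\}$ can be read off from the
quasigroup $Q_{a,b}$ and the \emph{translation} $\tau_w\colon x\mapsto x+w$.
First we recall the evident isomorphisms; compare \cite{Wan} and
\cite[Proposition~2.1]{DW}.

\begin{lem}\label{l:maps}
Let $\lambda\in\F^*$, $\mu\in\F$ and $\alpha\in\aut(\F)$. Then
$x\mapsto\lambda\alpha(x)+\mu$ maps $Q_{a,b}$ isomorphically onto
$Q_{\alpha(a),\alpha(b)}$ if $\chi(\lambda)=1$, and onto
$Q_{\alpha(b),\alpha(a)}$ if $\chi(\lambda)=-1$. In particular,
$Q_{a,b}\cong Q_{b,a}$, and $\aut(Q_{a,b})$ contains all translations.
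\end{lem}

\begin{proof}
Call the map $\psi$. For all $x,y,e\in\F$ we have
$\chi(\psi(y)-\psi(x))=\chi(\lambda)\chi(y-x)$ and
$\psi(x+e(y-x))=\psi(x)+\alpha(e)(\psi(y)-\psi(x))$. Now use \eqref{e:def}.
\end{proof}

Let $Q=(\F,*)$ be a quasigroup and $g$ a permutation of $\F$. List the $q$
products $x*g(y)$, one for each pair $(x,y)$ with $x*y=0$. Let $M_Q(g)$ be
the set of elements that occur at least $(q-1)/4$ times in this list.
If $\psi\colon Q\to Q'$ is an isomorphism of quasigroups on $\F$ with
$\psi(0)=0$, then $\psi$ carries the list for $Q$ and $g$ to the list for
$Q'$ and $\psi g\psi^{-1}$. Hence
\begin{equation}\label{e:inv}
\psi(M_Q(g))=M_{Q'}(\psi g\psi^{-1}).
\end{equation}

\begin{lem}\label{l:count}
If $Q=Q_{a,b}$ and $w\in\F$, then $M_Q(\tau_w)\supseteq\{aw,bw\}$.
Equality holds if $q>9$ or $a=b$.
\end{lem}

\begin{proof}
For each $z\in\F$ there is just one pair $(x,y)$ with $y-x=z$ and $x*y=0$,
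and it has $x=-\theta(z)$. Its entry in the list is
\[
x*(y+w)=\theta(z+w)-\theta(z)
\in\{aw,\ bw,\ aw+(a-b)z,\ bw+(b-a)z\}.
\]
If $a=b$ or $w=0$, then every entry is $aw$ and we are done. Otherwise
an element outside $\{aw,bw\}$ occurs at most twice, which is fewer than
$(q-1)/4$ times when $q>9$.

It remains to see that $aw$ and $bw$ occur often enough. For $w\ne0$ we have
$\sum_z\chi(z)\chi(z+w)=\sum_{z\ne0}\chi(1+w/z)=-1$, since $\chi$ sums to
zero over $\F$. Thus, for $\eps=\pm1$,
\[
\sum_{z\in\F}\bigl(1+\eps\chi(z)\bigr)\bigl(1+\eps\chi(z+w)\bigr)=q-1.
\]
No term exceeds $4$, so at least $(q-1)/4$ terms are nonzero. For each of
them, both $\chi(z)$ and $\chi(z+w)$ lie in $\{0,\eps\}$. The corresponding
entry is then $aw$ if $\eps=1$, and $bw$ if $\eps=-1$.
\end{proof}

\section{Sylow subgroups and isomorphisms}\label{s:sylow}

We shall apply Lemma~\ref{l:count} to the translations that are central in
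a Sylow $p$-subgroup of $\aut(Q)$. They are located by a standard
observation on permutation groups.

\begin{lem}\label{l:centre}
Let $P$ be a $p$-group of permutations of $\F$ that contains all
translations. Let $P_0$ be the stabiliser of $0$ in $P$, and $W$ the set of
points fixed by every element of $P_0$. Then the centre of $P$ is
$\{\tau_w:w\in W\}$, and $W$ is a nonzero additive subgroup of~$\F$.
\end{lem}

\begin{proof}
Let $g$ be central and put $w=g(0)$. Then
$g(x)=g\tau_x(0)=\tau_xg(0)=x+w$ for all $x$, and $h(w)=hg(0)=gh(0)=w$ for
all $h\in P_0$. So $g=\tau_w$ and $w\in W$.

Conversely, let $w\in W$. For $g\in P$ and $x\in\F$, the permutation
$\tau_{-g(x)}g\tau_x$ lies in $P_0$ and therefore fixes $w$. This says that
$g(x+w)=g(x)+w$, so $\tau_w$ is central. The last assertion holds because
a nontrivial finite $p$-group has a nontrivial centre.
\end{proof}

\begin{prop}\label{p:main}
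Suppose that $Q_{a,b}\cong Q_{c,d}$, and that $q>9$ or $a=b$. Then
$\{a,b\}=\{\alpha(c),\alpha(d)\}$ for some $\alpha\in\aut(\F)$.
\end{prop}

\begin{proof}
Let $\psi$ be an isomorphism from $Q=Q_{a,b}$ to $Q'=Q_{c,d}$. The
translations form a $p$-group, so they lie in Sylow $p$-subgroups $P$ of
$\aut(Q)$ and $P'$ of $\aut(Q')$. The Sylow subgroups $\psi P\psi^{-1}$ and
$P'$ of $\aut(Q')$ are conjugate. After composing $\psi$ with an
automorphism of $Q'$ we may thus assume that $\psi P\psi^{-1}=P'$. After
composing it with a translation, which lies in $P'$, we may also assume
that $\psi(0)=0$.

Define $P_0$ and $W$ as in Lemma~\ref{l:centre}, and let $w\in W$.
Each $h\in P_0$ commutes with $\tau_w$. By \eqref{e:inv} and
Lemma~\ref{l:count}, $h$ therefore permutes the set
$M_Q(\tau_w)=\{aw,bw\}$. As $h$ has odd order, it fixes both $aw$ and $bw$.
Hence
\begin{equation}\label{e:closed}
aW\subseteq W\quad\text{and}\quad bW\subseteq W.
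\end{equation}

Next, $\psi\tau_w\psi^{-1}$ is central in $P'$, so it is a translation by
Lemma~\ref{l:centre}. Evaluating at $0$ gives
$\psi\tau_w\psi^{-1}=\tau_{\psi(w)}$. In other words,
$\psi(x+w)=\psi(x)+\psi(w)$ for all $x\in\F$, and so $\psi$ is additive
on $W$. Moreover, \eqref{e:inv} and Lemma~\ref{l:count} give
\[
\{\psi(aw),\psi(bw)\}=M_{Q'}(\tau_{\psi(w)})
\supseteq\{c\psi(w),d\psi(w)\}.
\]
The inclusion is an equality: by Lemma~\ref{l:count} if $q>9$, and because
the left side has only one element if $a=b$. Consequently $W$ is the union
of the sets
\begin{align*}
&\{w\in W:\psi(aw)=c\psi(w),\ \psi(bw)=d\psi(w)\}\quad\text{and}\\
&\{w\in W:\psi(aw)=d\psi(w),\ \psi(bw)=c\psi(w)\}.
\end{align*}
Both are subgroups, by \eqref{e:closed} and additivity. No group is the
union of two proper subgroups, so one of them is $W$. The desired conclusion
is symmetric in $c$ and $d$, and we may suppose that it is the first.
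Using \eqref{e:closed} and additivity again, we obtain
\[
\psi\bigl(f(a,b)w\bigr)=f(c,d)\psi(w)
\quad\text{for all } w\in W \text{ and } f\in\F_p[X,Y].
\]
Taking $w\ne0$ shows that $f(a,b)=0$ if and only if $f(c,d)=0$. Hence
$f(c,d)\mapsto f(a,b)$ is a well defined isomorphism between the subfields
$\F_p[c,d]$ and $\F_p[a,b]$ of $\F$. These subfields have the same order and
thus coincide. The isomorphism is therefore a power of $x\mapsto x^p$, and
it extends to an automorphism of $\F$.
\end{proof}

\section{Fields of order at most nine}\label{s:small}

Only eight quasigroups escape Proposition~\ref{p:main}, and we treat them
directly.

\begin{lem}\label{l:small}
If $q\le5$, then there is no quasigroup $Q_{a,b}$ with $a\ne b$. If $q=7$
or $q=9$, then all quasigroups $Q_{a,b}$ over $\F$ with $a\ne b$ are
isomorphic.
\end{lem}

\begin{proof}
Write $\F_9=\F_3[i]$ with $i^2=-1$; its nonzero squares are $\pm1$ and
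$\pm i$. The following table sorts the elements $a\notin\{0,1\}$ by the
value of $(\chi(a),\chi(1-a))$.
\[
\begin{array}{c|cccc}
q&(1,1)&(1,-1)&(-1,1)&(-1,-1)\\ \hline
3&&&&2\\
5&&4&2&3\\
7&4&2&6&3,\ 5\\
9&-1&\pm i&1\pm i&-1\pm i
\end{array}
\]
By \eqref{e:valid}, $a$ and $b$ lie in the same cell. Since
$Q_{a,b}\cong Q_{b,a}$, we need only show that the three quasigroups
$Q_{k+i,k-i}$, $k\in\F_3$, are isomorphic.

Let $\theta_k$ be the map $\theta$ belonging to $Q_{k+i,k-i}$, so that
$\theta_k(z)=kz+\theta_0(z)$. Define an additive permutation of $\F_9$ by
$\psi(r+si)=r+s+si$ for $r,s\in\F_3$. We have
\[
\begin{array}{c|cccc}
z&1&i&1+i&1-i\\ \hline
\theta_0(z)&i&-1&1-i&-1-i\\
\psi(z)&1&1+i&-1+i&-i\\
\psi\theta_0(z)=\theta_1\psi(z)&1+i&-1&-i&1-i
\end{array}
\]
All these maps commute with $z\mapsto-z$, so $\psi\theta_0=\theta_1\psi$ on
the whole of $\F_9$. Adding $k\psi$ to both sides gives
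$\psi\theta_k=\theta_{k+1}\psi$. Hence
\[
\psi\bigl(x+\theta_k(y-x)\bigr)
=\psi(x)+\theta_{k+1}\bigl(\psi(y)-\psi(x)\bigr),
\]
and $\psi$ maps each of the three quasigroups isomorphically onto the next.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
Condition (i) is sufficient by Lemma~\ref{l:maps}, and (ii) is sufficient
by Lemma~\ref{l:small}. Conversely, let $Q_{a,b}\cong Q_{c,d}$. If $q>9$,
$a=b$ or $c=d$, then Proposition~\ref{p:main} yields (i), the two
quasigroups being interchanged in the last case. Otherwise the first table
above shows that either $q=7$ and $\{a,b\}=\{3,5\}=\{c,d\}$, so that (i)
holds, or $q=9$ and (ii) holds.
\end{proof}

\section{Automorphisms}\label{s:aut}

This section is devoted to Theorem~\ref{t:aut}. We use three published
results, all of which are also used for this purpose in \cite{DW}.
\begin{itemize}
\item Carlitz's theorem \cite{Car}: a permutation $\alpha$ of $\F$ that fixes
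$0$ and $1$ and satisfies $\chi(\alpha(y)-\alpha(x))=\chi(y-x)$ for all
$x,y$ lies in $\aut(\F)$.
\item The fundamental theorem of affine geometry \cite[Section~2.6]{Ber}:
in a vector space of finite dimension at least $2$ over a field with more
than two elements, a permutation that maps affine lines onto affine lines
is a semilinear map followed by a translation.
\item Robinson's theorem \cite{Rob}: let $q\equiv7\pmod{12}$ with $q>7$, and
let $a\in\F$ be a primitive sixth root of unity. Then the \emph{Netto
system}, whose triples are the sets $\lambda\{0,1,a\}+\mu$ with
$\chi(\lambda)=1$ and $\mu\in\F$, has no $2$-transitive group of
automorphisms.
\end{itemize}

Put $Q=Q_{a,b}$ and $G=\aut(Q)$. Let $H\le G$ consist of the maps
$x\mapsto\lambda x+\mu$ with $\chi(\lambda)=1$. This group has two orbits on
ordered pairs of distinct elements, namely
$\Omega_\pm=\{(x,y):\chi(y-x)=\pm1\}$. The next lemma adapts the ideas of
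\cite[Proposition~3.4 and Lemma~5.3]{DW}. The saving comes from using them
only when $G$ is $2$-transitive, in which case all pairs of distinct
elements generate subquasigroups of one and the same order.

\begin{lem}\label{l:lines}
Suppose that every two distinct elements of $Q$ generate a subquasigroup of
order $m$, where $m>3$. Then $\F$ has a subfield $\LL$ of order $m$, and
distinct elements $x$ and $y$ generate $x+\LL(y-x)$.
\end{lem}

\begin{proof}
By translation it is enough to consider the subquasigroup $U$ generated by
$0$ and some $u\ne0$. Let $A$ be the setwise stabiliser of $U$ in $H$. One
of the orbits $\Omega_\pm$ contains at least $m(m-1)/2$ pairs from $U$. Each
of these pairs generates $U$, so an element of $H$ that sends one of them to
another lies in $A$. Hence $|A|\ge m(m-1)/2>m$.

Put $V=\{v:\tau_v\in A\}$, and let $\Lambda\le\F^*$ be the group of
multipliers $\lambda$ of the maps in $A$. Then $|A|=|V||\Lambda|$, and
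conjugation in $A$ shows that $\Lambda V\subseteq V$. If $V=\{0\}$, then $A$
is cyclic, generated by a map with a fixed point. All other points then have
orbits of length $|A|>m$, which is impossible as $U$ is invariant. So
$V\ne\{0\}$, whence $|\Lambda|<|V|$ and $|V|(|V|-1)\ge m(m-1)/2$. This
forces $|V|>m/2$. Since $U$ contains $0$ and is a union of cosets of $V$,
we get $U=V$ and $|\Lambda|\ge(m-1)/2$.

Now $\LL=\{\lambda\in\F:\lambda U\subseteq U\}$ is a subring of $\F$, hence
a subfield, and it contains $\Lambda\cup\{0\}$. The subgroup $\LL u$ of $U$
has more than $m/2$ elements, so $U=\LL u$. Being the only subfield of order
$m$, the field $\LL$ does not depend on $u$.
\end{proof}

\begin{lem}\label{l:orbits}
If $a\ne b$ and $q\ne7$, then every $g\in G$ preserves or interchanges
$\Omega_+$ and~$\Omega_-$.
\end{lem}

\begin{proof}
If $G$ is not $2$-transitive, then $\Omega_\pm$ are orbits of $G$. Assume
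therefore that $G$ is $2$-transitive, and let $m$ be the order of the
subquasigroup generated by two distinct elements. We have $m\ge3$, since
$0*1=a\notin\{0,1\}$.

Suppose that $m=3$. As $x*x=x$ for all $x$, the product of two distinct
elements of a $3$-element subquasigroup is the third. Thus $0*z=z*0$ for all
$z$, and $0*a=1$; that is, $\theta(z)=z+\theta(-z)$ and $\theta(a)=1$. If
$\chi(-1)=1$, the first equation gives $a=b=1/2$. Hence $\chi(-1)=-1$, and
$z=1$ gives $a+b=1$. If $a$ were a square, then $\theta(a)=1$ would give
$a=-1$, a nonsquare. So $ab=\theta(a)=1$. It follows that $a$ and $b$ are
distinct roots of $X^2-X+1$. They are therefore primitive sixth roots of
unity, and $q\equiv7\pmod{12}$. Since $H$ is now transitive on unordered
pairs, the $3$-element subquasigroups are the triples of the Netto system.
They are permuted by $G$, contrary to Robinson's theorem.

So $m>3$ and Lemma~\ref{l:lines} applies. If $\LL=\F$, then $0$ and $1$
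generate $Q$, and $|G|\le q(q-1)=2|H|$. In this case $H$ is normal in $G$,
so $g$ permutes the orbits of $H$.

If $\LL\ne\F$, then $g$ permutes the affine lines of $\F$ over $\LL$. By the
fundamental theorem, $\sigma\colon x\mapsto g(x)-g(0)$ is semilinear with
respect to some $\beta\in\aut(\LL)$. Now $a=0*1\in\LL$, and $\sigma$ commutes
with $\theta$ because it is an automorphism of $Q$ fixing $0$. Hence
$\theta(\sigma(z))=\sigma(az)=\beta(a)\sigma(z)$ whenever $\chi(z)=1$.
As $a\ne b$, the value of $\chi(\sigma(z))$ is the same for all such $z$.
So the additive permutation $\sigma$ preserves or interchanges the nonzero
squares and the nonsquares, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:aut}]
(i) A permutation $\sigma$ with $\sigma(0)=0$ lies in $G$ exactly when
$\sigma((1-a)x+ay)=(1-a)\sigma(x)+a\sigma(y)$ for all $x,y$. Setting $x=0$
and $y=0$ in turn, we see that this holds if and only if $\sigma$ is additive
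and commutes with multiplication by $a$.

(ii) By Lemma~\ref{l:small} we may take $Q=Q_{3,5}$. Here $\{0,1,3\}$ is a
subquasigroup, and its translates are the lines of the Fano plane. The
product of two distinct points is the third point on their line, so $G$ is
the collineation group $\operatorname{PSL}_2(7)$.

(iii) Given $g\in G$, put $\mu=g(0)$ and $\lambda=g(1)-g(0)$. By
Lemma~\ref{l:orbits}, Carlitz's theorem applies to
$\alpha\colon x\mapsto(g(x)-\mu)/\lambda$. So $g(x)=\lambda\alpha(x)+\mu$
with $\alpha\in\aut(\F)$. The operation of $Q_{a,b}$ determines the ordered
pair $(a,b)$. By Lemma~\ref{l:maps}, a map of this form therefore lies in
$G$ precisely under the stated conditions.
\end{proof}

\section{Concluding comments}

The exception in Theorem~\ref{t:iso} has a classical origin. By
\cite[Proposition~1.4]{DW}, the six quasigroups concerned arise from the
proper nearfield of order $9$. That nearfield is well known to have six
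automorphisms, whereas $\F_9$ has two. The case is lost in the proof of
\cite[Theorem~4.8]{DW}, where a map normalising the stabiliser of $0$ in
$\aut(Q)$ is taken to conjugate scalar multiplications to scalar
multiplications. For $q=9$ and $a\ne b$ this stabiliser is a quaternion
group, and the multiplications by nonzero squares form just one of its three
cyclic subgroups of order $4$. Isomorphic quasigroups are isotopic, so the
same exception should be added to the isotopy classification in
\cite[Theorem~1.3]{All}.

\end{document}
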